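# A short proof of the metatheorem for LTL model checking over automatic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** To and Libkin proved that LTL model checking is decidable over every class of word or tree automatic transition systems that has effectively regular reachability relations and is closed under products with finite systems. Beyond the cost of computing reachability, their algorithm is polynomial in the system and exponential in the formula. The difficult step, imported from an earlier paper, is to recognize the elements that start an infinite chain in a transitive regular relation. Known proofs of this step bring a chain into a normal form, encode it as an infinite word or tree, and verify the encoding with a Büchi automaton. We replace these stages by two short inductions on finite trees. Our automaton runs two copies of the given transducer, and its final states form a greatest fixed point. One argument covers words and trees, as well as chains with and without repetitions, and yields the full metatheorem with its complexity bounds.

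## 1 Introduction

Many infinite-state systems can be described by writing their configurations as finite words or trees and their transitions as synchronized transducers. Reachability is undecidable for such *automatic* systems in general. For several important classes, however, a transducer for the reachability relation can be computed; pushdown systems and ground tree rewrite systems are examples. Safety then reduces to elementary operations on automata. Liveness needs more, since an infinite execution may never repeat a configuration.

The main metatheorem of To and Libkin [13, Theorem 2] shows that computing reachability is nevertheless enough. If a class of automatic systems has effectively regular reachability relations **(C1)** and is closed under products with finite systems **(C2)**, then the configurations violating an LTL formula form an effectively regular set. Nearly all the work lies in a theorem on recurrent reachability, which [13] quotes from [12]. In this paper we prove both results directly.

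*Contributions*  Given a transducer with state set $Q$ for a transitive relation, we define an automaton on $Q\times Q$ that accepts exactly the starting points of infinite chains. Its correctness rests on two observations.

- An infinite chain need only be made uniform *at the root*. The subtrees of its members then form witnesses of the same kind, so we can use induction on the starting tree.
- Conversely, no infinite chain has to be decoded from a run. It suffices to give each accepted tree *one* accepted successor, and this is a second induction.

These are Lemmas 3 and 4. Apart from elementary facts about finite automata, we use only Ramsey's theorem for pairs and the translation of LTL into Büchi automata.

*Organization*  Section 2 fixes notation. Section 3 contains the theorems and their complete proofs. Section 4 gives examples and consequences, and Section 5 shows that the quadratic number of states is optimal.

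*Related Work*  The original proof for recurrent reachability [12] treats executions with and without repetitions separately. For the latter, it combines a staircase decomposition with Ramsey's theorem and builds a Büchi automaton over infinite words or trees. Such decompositions, called *combs*, also underlie the work on infinite cliques in automatic structures: see Rubin [11] and Kuske and Lohrey [8] for words, and Kartzow [7] for trees.

The simplest earlier treatment that we know is by Bergsträßer, Ganardi, Lin and Zetzsche [2]; see also [1]. They extract a comb from a clique, arrange the accepting runs into a comb of combs, and recognize encodings of combs by Büchi automata. Over words, the runs are merged to keep the automaton small. Over trees, their general construction is exponential, and a further argument gives polynomial time for transitive relations. The proof below needs no combs, encodings, merging of runs, or automata on infinite trees. On the other hand, [2] also covers non-transitive relations and gives logarithmic space bounds over words, which we do not address. Esparza and Krasotin [5] study almost-sure properties under the same assumption on reachability.

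Several of our ingredients are borrowed. Using Ramsey's theorem to make runs agree, and running an extra copy of the transducer on diagonal letters $(b,b)$, are ideas present in [12, 2]. A set in which every element has a successor is the standard certificate of non-termination, called a recurrent set in [6]. A greatest fixed point of reachability tests is the usual way to check Büchi emptiness [4]. Our contribution is the inductive formulation that lets these ideas work directly on finite trees.

## 2 Preliminaries

**Transition systems and recurrent reachability**  A transition system over a finite set ACT of actions is a structure $\mathcal S=\langle S,(\to_\alpha)_{\alpha\in\mathrm{ACT}}\rangle$ with binary relations $\to_\alpha$ on $S$. The transitive closure of their union is denoted by $\to^+$. For $X\subseteq S$, the set $\mathrm{Reach}^\infty(\mathcal S,X)$ consists of all $s$ for which there are $t_0,t_1,\ldots\in X$ with $s\to^+t_0\to^+t_1\to^+\cdots$. For any binary relation $R$, put
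$$\mathrm{Inf}(R)=\{s : s\,R\,t_0\,R\,t_1\,R\cdots\text{ for some infinite sequence }t_0,t_1,\ldots\}.$$
Members of a sequence are never required to be distinct.

**Words and trees**  Fix $k\ge1$. A finite *tree* over an alphabet $\Sigma$ is either the empty tree $\varepsilon$ or a term $s=a(s^1,\ldots,s^k)$, where $a=\mathrm{root}(s)\in\Sigma$ and $s^1,\ldots,s^k$ are trees. Equivalently, it is a labeled finite prefix-closed subset of $\{1,\ldots,k\}^*$. *Words are the case $k=1$*, so we speak only of trees from now on.

For a new symbol $\bot$, we set $\Sigma_\bot=\Sigma\cup\{\bot\}$, $\mathrm{root}(\varepsilon)=\bot$ and $\varepsilon^d=\varepsilon$. The index $d$ always ranges over $1,\ldots,k$.

**Automata and transducers**  An *automaton* has a finite set $Q$ of states, an initial state $q_0$, a set $F$ of final states, and transitions $q\xrightarrow{a}(q_1,\ldots,q_k)$. A state $q$ accepts $\varepsilon$ iff $q\in F$. It accepts $a(s^1,\ldots,s^k)$ iff there is a transition $q\xrightarrow{a}(q_1,\ldots,q_k)$ such that each $q_d$ accepts $s^d$. The language $L(\mathcal A)$ of an automaton $\mathcal A$ is the set accepted by its initial state. These are the usual nondeterministic word and top-down tree automata. Intersection, emptiness and membership take polynomial time [3]. We write $\|\cdot\|$ for the size of an object.

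The convolution of two trees is defined by $\varepsilon\otimes\varepsilon=\varepsilon$ and, in all other cases,
$$s\otimes t=(\mathrm{root}(s),\mathrm{root}(t))\,(s^1\otimes t^1,\ldots,s^k\otimes t^k).$$
A *transducer* is an automaton over $\Sigma_\bot\times\Sigma_\bot$. We write $s\,R_q\,t$ if its state $q$ accepts $s\otimes t$. The transducer recognizes the relation $R=R_{q_0}$.

The letter $(\bot,\bot)$ occurs in no convolution, so we may choose its transitions freely. To *pad* a transducer, delete all transitions on this letter, add a new final state $e$, and add $q\xrightarrow{(\bot,\bot)}(e,\ldots,e)$ for every final $q$, including $e$. The recognized relation is unchanged. After padding, the following holds for all trees $s,t$, even when both are empty:
$$s\,R_q\,t\iff\text{some transition } q\xrightarrow{(\mathrm{root}(s),\,\mathrm{root}(t))}(q_1,\ldots,q_k)\text{ has } s^d\,R_{q_d}\,t^d\text{ for all }d.\tag{1}$$
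We say that such a transition *justifies* $s\,R_q\,t$.

**Automatic presentations**  A presentation $\vartheta$ consists of an automaton for a set $S$ and a transducer for each action $\alpha$. It generates the system $\Lambda(\vartheta)$ with domain $S$, in which $\to_\alpha$ is the relation of that transducer restricted to $S$.

**LTL**  Formulae are built from actions using boolean connectives, $\mathbf X$ and $\mathbf U$, and have their usual meaning on $\mathrm{ACT}^\omega$. We write $(\mathcal S,s)\models\varphi$ if the label of every infinite path from $s$ satisfies $\varphi$. The set of the remaining $s\in S$ is denoted by $[\![\neg\varphi]\!]^\exists_{\mathcal S}$.

**Two classical results**  We use the following without proof.

- *Ramsey's theorem* [10]. If the pairs $i<j$ of natural numbers are colored with finitely many colors, then all pairs from some infinite set have the same color.
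- *Translation of LTL* [14]. From a formula $\varphi$ one can compute a nondeterministic Büchi word automaton with $2^{O(\|\varphi\|)}$ states that accepts exactly its models. The time is polynomial in $2^{\|\varphi\|}+|\mathrm{ACT}|$.

## 3 Metatheorems for recurrent reachability and LTL

Let $\mathcal C$ be a class of word-automatic or of tree-automatic presentations. The first condition of [13] asks that reachability be effectively regular.

> **(C1)** Some algorithm computes, from any $\vartheta\in\mathcal C$, a transducer for the relation $\to^+$ of $\Lambda(\vartheta)$.

Let $\tau_{\mathcal C}(n)$ bound the running time of this algorithm, and hence its output size, on inputs of size at most $n$. As usual, we take $\tau_{\mathcal C}(n)\ge n$. Our first goal is the theorem of [12], which appears as Theorem 1 in [13].

**Theorem 1.** *Let $\mathcal C$ satisfy **(C1)**. From $\vartheta\in\mathcal C$ and an automaton $\mathcal A_0$ one can compute an automaton for $\mathrm{Reach}^\infty(\Lambda(\vartheta),L(\mathcal A_0))$, in time polynomial in $\|\vartheta\|+\|\mathcal A_0\|+\tau_{\mathcal C}(\|\vartheta\|)$.*

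It will follow from a statement about a single relation.

**Proposition 2.** *From an $n$-state transducer for a transitive relation $R$ one can compute, in polynomial time, an automaton for $\mathrm{Inf}(R)$ with $(n+1)^2$ states.*

### 3.1 An automaton for infinite chains

Pad the transducer, and let $Q$ be its set of $n+1$ states. For $Z\subseteq Q\times Q$, let $\mathcal B_Z$ be the automaton over $\Sigma$ with states $Q\times Q$, initial state $(q_0,q_0)$ and final states $Z$. For $a\in\Sigma$, it has the transition
$$(q,p)\xrightarrow{a}\big((q_1,p_1),\ldots,(q_k,p_k)\big)$$
whenever, for some $b\in\Sigma_\bot$, the transducer has the transitions
$$q\xrightarrow{(a,b)}(q_1,\ldots,q_k)\qquad\text{and}\qquad p\xrightarrow{(b,b)}(p_1,\ldots,p_k).\tag{2}$$
Intuitively, $b$ is the label that all later members of a chain carry at the current node. The first component compares the input with a later member, and the second compares two later members.

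Let $L_Z(q,p)$ be the set of trees accepted by the state $(q,p)$ of $\mathcal B_Z$. To choose the final states, define
$$\Phi(Z)=\{(q,p):\varepsilon\,R_q\,t\text{ for some }t\in L_Z(p,p)\}.$$
Both $L_Z(q,p)$ and $\Phi(Z)$ are monotone in $Z$. Hence the sequence $Z_0=Q\times Q$, $Z_{i+1}=\Phi(Z_i)$ decreases, and within $|Q|^2$ steps it reaches a set $W=\Phi(W)$. Any set $Y$ with $Y\subseteq\Phi(Y)$ is contained in every $Z_i$, by induction on $i$, and thus in $W$.

Our automaton is $\mathcal B_W$. We first show that it accepts enough trees. Let $K(q,p)$ be the set of trees $s$ that have a *witness*, by which we mean an infinite sequence of trees $t_0,t_1,\ldots$ such that
$$s\,R_q\,t_i\quad\text{and}\quad t_i\,R_p\,t_j\qquad\text{for all }i<j.$$

**Lemma 3.** *$K(q,p)\subseteq L_W(q,p)$ for all $q,p\in Q$.*

*Proof.* Put $Y=\{(q,p):\varepsilon\in K(q,p)\}$. We show by induction on $s$, for all $q,p$ at once, that $s\in K(q,p)$ implies $s\in L_Y(q,p)$. For $s=\varepsilon$ this is the definition of $Y$.

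Let $s=a(s^1,\ldots,s^k)$ have a witness $t_0,t_1,\ldots$. Color each pair $i<j$ with two transitions, one justifying $s\,R_q\,t_i$ and one justifying $t_i\,R_p\,t_j$. An infinite subsequence of a witness is a witness, so by Ramsey's theorem we may assume that all pairs have the same color. All $t_i$ then have the same root $b\in\Sigma_\bot$, so the two transitions have the form (2). By (1), the sequence $t_0^d,t_1^d,\ldots$ witnesses $s^d\in K(q_d,p_d)$. By induction $s^d\in L_Y(q_d,p_d)$ for all $d$, and so $s\in L_Y(q,p)$.

It remains to see that $Y\subseteq W$. Let $(q,p)\in Y$, and let $t_0,t_1,\ldots$ witness $\varepsilon\in K(q,p)$. Then $\varepsilon\,R_q\,t_0$, and the tail $t_1,t_2,\ldots$ witnesses $t_0\in K(p,p)\subseteq L_Y(p,p)$. Thus $Y\subseteq\Phi(Y)$, which gives $Y\subseteq W$. ∎

Next we show that every accepted tree has an accepted successor.

**Lemma 4.** *If $s\in L_W(q,p)$, then $s\,R_q\,t$ for some $t\in L_W(p,p)$.*

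*Proof.* We use induction on $s$, for all $q,p$ at once. If $s=\varepsilon$, then $(q,p)\in W=\Phi(W)$, which is the claim.

Let $s=a(s^1,\ldots,s^k)$, and take transitions (2) with $s^d\in L_W(q_d,p_d)$ for all $d$. By induction there are trees $t^d\in L_W(p_d,p_d)$ with $s^d\,R_{q_d}\,t^d$.

If $b\in\Sigma$, put $t=b(t^1,\ldots,t^k)$. The first transition of (2) justifies $s\,R_q\,t$. The second, used in both components, gives the transition $(p,p)\xrightarrow{b}((p_1,p_1),\ldots,(p_k,p_k))$ of $\mathcal B_W$. Hence $t\in L_W(p,p)$.

If $b=\bot$, put $t=\varepsilon$. Here $p$ is final and every $p_d$ is $e$. The state $(e,e)$ has no transitions in $\mathcal B_W$, so every $t^d$ is empty, and the first transition of (2) again justifies $s\,R_q\,t$. Since $p$ is final, the constant sequence $\varepsilon,\varepsilon,\ldots$ witnesses $t\in K(p,p)$. Hence $t\in L_W(p,p)$ by Lemma 3. ∎

*Proof of Proposition 2.* Since $R$ is transitive, any chain $s\,R\,t_0\,R\,t_1\cdots$ gives a witness for $s\in K(q_0,q_0)$. So $\mathrm{Inf}(R)\subseteq L(\mathcal B_W)$ by Lemma 3. By Lemma 4 with $q=p=q_0$, every element of $L(\mathcal B_W)$ has an $R$-successor in $L(\mathcal B_W)$. Taking successors repeatedly gives the reverse inclusion.

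The transitions of $\mathcal B_W$ are found by listing pairs of transitions of the transducer. To compute $\Phi(Z)$, keep only the transducer's transitions labeled $(\bot,b)$ with $b\in\Sigma$, and relabel them $b$. In the resulting automaton, $q$ accepts $\{t:\varepsilon\,R_q\,t\}$. Deciding whether $(q,p)\in\Phi(Z)$ is therefore an emptiness test for the intersection of two automata of polynomial size. Computing $W$ takes $O(|Q|^4)$ such tests. ∎

*Proof of Theorem 1.* The relation $R=\{(s,t):s\to^+t\text{ and }t\in L(\mathcal A_0)\}$ is transitive, and $\mathrm{Inf}(R)$ is the required set. A transducer for $R$ is the product of the transducer from **(C1)** with $\mathcal A_0$ running on the second component. For this product, $\mathcal A_0$ is given a new final state $f$ and transitions $r\xrightarrow{\bot}(f,\ldots,f)$ for all final $r$, including $f$. Now apply Proposition 2. ∎

### 3.2 The metatheorem for LTL

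The remaining step is the standard product construction, as in [13]. A *finite system* $\mathcal F=\langle U,\delta\rangle$ has a finite set $U$ of states and a map $\delta:U\times\mathrm{ACT}\to2^U$. For $u\in U$ and a tree $s$, write $us$ for the tree $u(s,\varepsilon,\ldots,\varepsilon)$. If $\Lambda(\vartheta)$ has domain $S$, then the product $\mathcal F\cdot\Lambda(\vartheta)$ has domain $\{us:u\in U,\ s\in S\}$ and transitions
$$us\to_\alpha u's'\iff u'\in\delta(u,\alpha)\text{ and }s\to_\alpha s'.$$
Its presentation $\mathcal F\cdot\vartheta$ inspects the root and runs the automata of $\vartheta$ below it. This presentation is computable in polynomial time and has size $O(|U|^{O(1)}\|\vartheta\|)$.

> **(C2)** The class $\mathcal C$ contains $\mathcal F\cdot\vartheta$ for every $\vartheta\in\mathcal C$ and every finite system $\mathcal F$.

We can now prove the main theorem, which is Theorem 2 of [13].

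**Theorem 5.** *Let $\mathcal C$ be a class of word-automatic or of tree-automatic presentations satisfying **(C1)** and **(C2)**. For every $\vartheta\in\mathcal C$ and every LTL formula $\varphi$, the set $[\![\neg\varphi]\!]^\exists_{\Lambda(\vartheta)}$ is regular. An automaton for it can be computed in time polynomial in*
$$N=\|\vartheta\|+\tau_{\mathcal C}\big(2^{O(\|\varphi\|)}\cdot\|\vartheta\|\big).$$
*For a given configuration $v_0$, one can decide $(\Lambda(\vartheta),v_0)\models\varphi$ in time polynomial in $N+\|v_0\|$.*

*Proof.* Translate $\neg\varphi$ into a Büchi automaton with underlying finite system $\mathcal F$, initial state $u_0$ and accepting set $G$. The presentation $\vartheta'=\mathcal F\cdot\vartheta$ has size $2^{O(\|\varphi\|)}\|\vartheta\|$, and it lies in $\mathcal C$ by **(C2)**.

An infinite path from $u_0s$ in $\Lambda(\vartheta')$ is an infinite path from $s$ in $\Lambda(\vartheta)$ together with a run of the Büchi automaton on its label. Hence, for $X=\{us:u\in G,\ s\in S\}$,
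$$s\in[\![\neg\varphi]\!]^\exists_{\Lambda(\vartheta)}\iff u_0s\in\mathrm{Reach}^\infty(\Lambda(\vartheta'),X).$$
An automaton for $X$ checks the root and then runs the automaton for $S$. So Theorem 1 yields an automaton $\mathcal B$ for $\mathrm{Reach}^\infty(\Lambda(\vartheta'),X)$ in time polynomial in $N$.

It remains to remove the root $u_0$. Let $r_0$ be the initial state of $\mathcal B$. Let $I$ be the set of states $r_1$ for which there is a transition $r_0\xrightarrow{u_0}(r_1,\ldots,r_k)$ with $r_2,\ldots,r_k$ final. Then $\mathcal B$ accepts $u_0s$ iff some state of $I$ accepts $s$. Add a new initial state that copies all transitions leaving $I$, and make it final if $I$ contains a final state. The resulting automaton accepts $[\![\neg\varphi]\!]^\exists_{\Lambda(\vartheta)}$.

Finally, $(\Lambda(\vartheta),v_0)\models\varphi$ iff this automaton rejects $v_0$, which is a membership test. ∎

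## 4 Applications

We first illustrate the construction, and then note two consequences already drawn in [13].

**A unary counter.** The relation $\{(a^m,a^n):m<n\}$ has infinite chains but no cycles. In its two-state transducer, $q_0$ loops on $(a,a)$ and moves on $(\bot,a)$ to a final state, which loops on $(\bot,a)$. The only transition of $\mathcal B_Z$ leaving $(q_0,q_0)$ is a loop on $a$. For $Y=\{(q_0,q_0)\}$ we have $\varepsilon\,R\,a$ and $a\in L_Y(q_0,q_0)$. Thus $Y\subseteq\Phi(Y)$, and $\mathcal B_W$ accepts all of $a^*$.

For the reverse relation, the only transition leaving $(q_0,q_0)$ is the same loop. Now $\varepsilon$ has no successor, so the first application of $\Phi$ removes $(q_0,q_0)$, and $\mathcal B_W$ accepts nothing.

**Pushdown systems.** These satisfy **(C2)**, and they satisfy **(C1)** with polynomial $\tau_{\mathcal C}$ (see [13, Section 4]). Theorem 5 therefore gives the known exponential-time algorithm for LTL, which is polynomial for a fixed formula.

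**Deterministic LTL.** The proof of Theorem 5 applies **(C2)** only to the Büchi automaton for $\neg\varphi$. For $\varphi$ in the fragment $\mathrm{LTL}_{\det}$, one can compute in polynomial time such an automaton whose only cycles are self-loops [9, 13]. Closure under products with finite systems of this shape is then enough, and the factor $2^{O(\|\varphi\|)}$ becomes polynomial (cf. [13, Theorem 4]).

## 5 How small can the automaton be?

The number of states in Proposition 2 is optimal up to a constant factor, already over words.

**Proposition 6.** *For every $n\ge1$ there is a transitive relation $R$, recognized by a word transducer with $2n+2$ states, such that every automaton for $\mathrm{Inf}(R)$ has at least $n(n+1)$ states.*

*Proof.* Over the alphabet $\{0,1,a\}$, let
$$R=\{(0a^m,1a^m): n\mid m\}\ \cup\ \{(1a^m,1a^m):(n+1)\mid m\}.$$
A transducer for $R$ consists of an initial state and two cycles, of lengths $n$ and $n+1$. The relation is transitive, because $s\,R\,t\,R\,t'$ forces $t'=t$.

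Put $M=n(n+1)$. Then $0a^m\in\mathrm{Inf}(R)$ iff $M\mid m$. In an accepting run on $0a^M$, the states reached after the prefixes $0a^i$ with $0\le i<M$ must be distinct. Otherwise, cutting out a loop would give an accepted word $0a^m$ with $0<m<M$. ∎
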